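\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Hom}{\overrightarrow{\mathrm{Hom}}}
\newcommand{\tourn}{\overrightarrow{K_n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Collapsibility and linear diameter]{Collapsibility and linear diameter for homomorphism complexes of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homomorphisms between digraphs $G$ and $H$ are the vertices of a polyhedral complex $\Hom(G,H)$, whose edges correspond to recoloring one vertex. Dochtermann and Singh proved that if $H$ is a transitive tournament, then this complex is either empty, or collapsible with diameter at most $|V(G)|$. We prove that for every digraph $H$ with a Taylor polymorphism, each component of $\Hom(G,H)$ is collapsible and has diameter linear in $|V(G)|$. This strengthens the contractibility theorems of Meyer and Opr\v{s}al and of Meyer. It implies that $H$-recoloring is solvable in polynomial time, and the same holds for reconfiguration over any finite constraint language with a Taylor polymorphism. We also characterize the digraphs $H$ for which $\Hom(G,H)$ is always empty or collapsible. Finally, for $G$ connected and $T$ a locally transitive tournament, we show that each component of $\Hom(G,T)$ is collapsible or homotopy equivalent to a circle.
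\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz's solution of Kneser's conjecture \cite{Lov} showed that the colorings of a graph are constrained by the topology of an associated complex. Babson and Kozlov \cite{BabKoz} developed this idea into a theory of homomorphism complexes, and Dochtermann and Singh \cite{DS} studied the directed version $\Hom(G,H)$. Its vertices are the homomorphisms $G\to H$, and a path in its $1$-skeleton changes one homomorphism into another, one vertex at a time. The complex therefore also describes a \emph{reconfiguration} problem.

The main theorem of \cite{DS} on reconfiguration concerns the transitive tournament $\tourn$. It states that $\Hom(G,\tourn)$, if nonempty, is collapsible and has diameter at most $|V(G)|$ \cite[Theorems 5.2 and 5.4]{DS}. Dochtermann and Singh ask whether other acyclic targets always give collapsible complexes, and which homotopy types occur for other tournaments.

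Their diameter bound uses the fact that the pointwise minimum of two homomorphisms to $\tourn$ is a homomorphism. The minimum is an example of a \emph{Taylor polymorphism} (see Section \ref{sec:operations}). Directed cycles and oriented paths also have Taylor polymorphisms, as do all digraphs with a semilattice, near-unanimity or Maltsev polymorphism. This is the condition in the dichotomy theorem for constraint satisfaction. If $H$ is a core, then the existence of a homomorphism to $H$ is decidable in polynomial time when $H$ has a Taylor polymorphism \cite{Bul,Zhu}, and is NP-complete otherwise \cite{BJK}.

The homotopy type of the complexes is known for these targets. Building on work of Taylor \cite{Tay} and of Larose and Z\'adori \cite{LZ}, Meyer and Opr\v{s}al \cite{MO} and Meyer \cite{Mey} proved that a Taylor polymorphism makes every component contractible; see also \cite{SW} for the Boolean case. These are the closest predecessors of our work. They give neither of the two conclusions of Dochtermann and Singh, since a contractible complex need not be collapsible and may have large diameter.

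On the reconfiguration side, Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} proved linear diameter bounds over a two-element domain. Over larger domains there are results for particular classes. These include certain integer linear systems \cite{KS}, targets without certain $4$-cycles \cite{Wro,LMS}, and relations preserved by an ordered partial Maltsev operation \cite{Kim}. The targets for which the space of homomorphisms is always connected were characterized in \cite{LLT,BBDL}. As far as we know, neither a polynomial diameter bound nor a polynomial-time algorithm was known under the Taylor hypothesis alone.

\subsection{Our results.}
Our main theorem extends both collapsibility and linear diameter to all targets with a Taylor polymorphism.

\begin{theorem}[Theorems \ref{thm:collapse}, \ref{thm:diameter}, Corollary \ref{cor:algorithm}]
Let $H$ be a digraph on $q$ vertices with a Taylor polymorphism, and let $G$ be any digraph.
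\begin{enumerate}
\item Every component of $\Hom(G,H)$ is collapsible.
\item Two homomorphisms in the same component are joined by a path along which each vertex of $G$ is recolored at most $q^{q^2}$ times. Thus every component has diameter at most $q^{q^2}|V(G)|$.
\item For fixed $H$, one can decide in polynomial time whether two homomorphisms lie in the same component, and find a path between them if they do.
\end{enumerate}
\end{theorem}

The collapses take place in the polyhedral complex itself, without subdivision. The proofs apply equally to the solution space of any finite constraint satisfaction problem with a Taylor polymorphism. Linear growth in (2) is optimal, although for $\tourn$ itself the constant $1$ of \cite{DS} is better than ours. Once precolored and hidden vertices are allowed, the hypothesis is also necessary: every other $H$ gives exponential diameter (Proposition \ref{prop:sharp}).

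Next we determine exactly when the collapsibility statement of \cite{DS} holds without passing to components. The equivalence of (2) and (3) below is known \cite{LLT,BBDL}; our contribution is that they imply (1).

\begin{theorem}[Theorem \ref{thm:connected}]
For a digraph $H$ the following are equivalent.
\begin{enumerate}
\item $\Hom(G,H)$ is empty or collapsible for every $G$.
\item $\Hom(G,H)$ is empty or connected for every $G$.
\item The two projections lie in the same component of $\Hom(H\times H,H)$.
\end{enumerate}
\end{theorem}

Finally we return to tournaments. A tournament is \emph{locally transitive} if each in- and out-neighborhood induces a transitive tournament. Such a tournament need not have a Taylor polymorphism, but our main theorem applies to a covering space.

\begin{theorem}[Theorem \ref{thm:tournament}]
If $G$ is connected and $T$ is a locally transitive tournament, then every component of $\Hom(G,T)$ is collapsible or homotopy equivalent to a circle.
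\end{theorem}

This accounts for the circle $\Hom(\overrightarrow{C}_3,T_5)$ and the M\"obius strip $\Hom(\overrightarrow{C}_3,T_7)$ computed in \cite[Section 2]{DS}.

\subsection{Paper outline}
Section \ref{sec:definitions} fixes notation and states the tools we use. Collapsibility is proved in Section \ref{sec:collapse}. Section \ref{sec:reconfiguration}, which is independent of Section \ref{sec:collapse}, treats diameter, algorithms and connectivity. Section \ref{sec:tournaments} deals with tournaments, and Section \ref{sec:further} lists open questions.

\section{Definitions and objects of study}\label{sec:definitions}

\subsection{Homomorphism complexes}
Digraphs are finite unless stated otherwise, and may have loops and pairs of opposite edges. Products of digraphs are categorical products. A digraph is connected if its underlying graph is.

Let $V$ and $A$ be nonempty finite sets, and put $q=|A|$. A \emph{cell} is a map $\alpha:V\to 2^A\setminus\{\emptyset\}$, regarded as the product of the simplices on the sets $\alpha(v)$. Unions and inclusions of cells are taken coordinatewise. A \emph{complex} is a nonempty set $X$ of cells closed under taking faces. Its vertex set $X^0$ is a subset of $A^V$, and the two ends of an edge differ in one coordinate. When $|V|=1$ we obtain the simplicial complexes with vertices in $A$, without the empty face.

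An edge path has \emph{width} at most $c$ if each coordinate changes at most $c$ times along it. Its length is then at most $c|V|$. Diameters are measured in the $1$-skeleton.

For digraphs $G$ and $H$, take $V=V(G)$ and $A=V(H)$. Then $\Hom(G,H)$ consists of the cells $\alpha$ with $\alpha(u)\times\alpha(v)\subseteq E(H)$ for all $(u,v)\in E(G)$.

\subsection{Operations and absorption}\label{sec:operations}
An operation $\tau:A^k\to A$ is \emph{idempotent} if $\tau(a,\dots,a)=a$ for all $a$. It is a \emph{Taylor operation} if it is idempotent and, for each $i\le k$, satisfies an identity
\[\tau(x_1,\dots,x_k)=\tau(y_1,\dots,y_k)\]
in two variables $x,y$, where all $x_j,y_j\in\{x,y\}$, $x_i=x$ and $y_i=y$. A \emph{polymorphism} of $H$ is a homomorphism $H^k\to H$. Note that our Taylor polymorphisms are always idempotent.

A \emph{term operation} of the algebra $(A,\tau)$ is a composition of $\tau$ and projections; it is idempotent if $\tau$ is. If constants are allowed as well, we obtain the \emph{polynomials}. A \emph{congruence} is an equivalence relation preserved by $\tau$, or equivalently by all unary polynomials. An algebra with at least two elements is \emph{simple} if its only congruences are equality and the total relation.

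Operations act on cells by
\[\tau(\alpha_1,\dots,\alpha_k)(v)=\tau\big(\alpha_1(v)\times\dots\times\alpha_k(v)\big).\]
The vertices of this cell are the points $\tau(f_1,\dots,f_k)$ with $f_i$ a vertex of $\alpha_i$. A complex is \emph{invariant} if it is closed under this action of $\tau$. It is then closed under all term operations, because it is closed under faces. If $\tau$ is a polymorphism of $H$, then $\Hom(G,H)$ is empty or invariant.

The following observation is standard; compare \cite[Lemma 2.1]{KS}.

\begin{lemma}\label{lem:component}
If $\tau$ is idempotent, then every component of an invariant complex is invariant.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be vertices of one component. When one argument of $\tau$ moves along an edge, the old and new values lie in a common cell. Hence $\tau(f_1,\dots,f_k)$ is connected to $\tau(f_1,\dots,f_1)=f_1$. The statement for cells follows by choosing a vertex in each cell.
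\end{proof}

We need a special case of the Absorption Theorem of Barto and Kozik \cite{BK}, in the refined form that follows from work of Zhuk \cite{Zhu}. See \cite[Section 4]{BBBKZ} or \cite[Sections 3.10 and 3.11]{Bra}.

\begin{thm}[Absorption Theorem]\label{thm:absorption}
Let $\tau$ be a Taylor operation on a finite set $C$. Suppose $R\subsetneq C\times C$ is closed under $\tau$, reflexive, symmetric, and connected as a graph. Then there are a nonempty set $B\subsetneq C$ closed under $\tau$ and a ternary term operation $t$ with
\[t(B,B,C)\cup t(B,C,B)\cup t(C,B,B)\subseteq B.\]
\end{thm}

In the language of these references, $R$ is proper, subdirect and linked. This gives a proper binary absorbing or centrally absorbing subalgebra, and both kinds are ternary absorbing.

\subsection{Discrete Morse theory}
We write $X\searrow Y$ if $X$ collapses to the subcomplex $Y$. This holds exactly when the poset of cells $X\setminus Y$ has a perfect acyclic matching. We use the following standard facts; see \cite[Chapter 11]{Koz}.
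\begin{itemize}
\item (Patchwork.) Acyclic matchings on the fibers of an order-preserving map combine to an acyclic matching.
\item A matching that adds or removes one fixed element is acyclic.
\item If $K$ is a collapsible simplicial complex, then $K\cup\{\emptyset\}$ has a perfect acyclic matching.
\end{itemize}

\section{Absorption and collapsibility}\label{sec:collapse}

Throughout this section $\tau$ is a Taylor operation on $A$. We extend absorption from sets to complexes, and show that a connected invariant complex collapses onto each of its absorbing subcomplexes.

\begin{defn}
Let $Y\subseteq X$ be invariant complexes. We say that $Y$ \emph{absorbs} $X$ if there is a ternary term operation $t$ such that $t(\alpha_1,\alpha_2,\alpha_3)\in Y$ whenever all three cells lie in $X$ and at least two lie in $Y$.
\end{defn}

The first lemma is a familiar argument of absorption theory \cite{BK}.

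\begin{lemma}\label{lem:absconnected}
If $X$ is connected and $Y$ absorbs $X$, then $Y$ is connected.
\end{lemma}

\begin{proof}
Let $f,g\in Y^0$, and let $h$ run along an edge path from $f$ to $g$ in $X$. Then $t(f,f,h)$, $t(f,h,g)$ and $t(h,g,g)$, in turn, lead from $f$ to $g$ through cells of $Y$.
\end{proof}

\begin{lemma}\label{lem:exists}
Let $X$ be a connected invariant complex in which no cell contains all the vertices. Then some proper subcomplex absorbs $X$.
\end{lemma}

\begin{proof}
Let $m\ge2$ be least such that some vertices $h_1,\dots,h_m$ lie in no common cell. Put
\[R=\{(f,g)\in X^0\times X^0: f,g,h_3,\dots,h_m\text{ lie in a common cell}\}.\]
By invariance and idempotence, $R$ is closed under $\tau$. It is symmetric, omits $(h_1,h_2)$, and is reflexive by the choice of $m$. If $m=2$, it is connected because $X$ is. If $m\ge3$, it is connected because $(f,h_3)\in R$ for all $f$.

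Apply Theorem \ref{thm:absorption} to $C=X^0$ to obtain $B$ and $t$. The cells of $X$ whose vertices all lie in $B$ form the required subcomplex.
\end{proof}

\subsection{Simplicial complexes}
The main step is the case in which no vertex is removed. We construct the matching from a decision tree, a technique that goes back to Kahn, Saks and Sturtevant \cite{KSS} and Forman \cite{For}.

\begin{lemma}\label{lem:samevertices}
Let $L\subseteq K$ be invariant simplicial complexes with the same vertices. If $L$ absorbs $K$, then $K\searrow L$.
\end{lemma}

\begin{proof}
Write $\langle\sigma\rangle$ for the closure of a set $\sigma$ under $\tau$. It is obtained by iterating $\sigma\mapsto\tau(\sigma,\dots,\sigma)\supseteq\sigma$, so both $K$ and $L$ are closed under $\sigma\mapsto\langle\sigma\rangle$. This map is order-preserving on $K\setminus L$, and each nonempty fiber consists of all generating sets of some closed face $S\in K\setminus L$. By patchwork, it suffices to find a perfect acyclic matching on the generating sets of a fixed such $S$.

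\smallskip
\emph{An order on $S$.}
Let $M=\{\sigma\in L:\sigma\subseteq S\}$. This complex contains every singleton of $S$. For $a\in S$ let $\F(a)$ be the set of facets of $M$ containing $a$, and write $a\prec b$ if $\F(a)\subsetneq\F(b)$. Then
\begin{equation}\label{eq:dominate}
\sigma\cup\{a\}\in M\ \text{ and }\ a\prec b\quad\Longrightarrow\quad \sigma\cup\{a,b\}\in M.
\end{equation}
Let $t$ witness the absorption. We claim that if $\rho\cup\{y\}\in M$ and $\rho\cup\{u\}\in M$, but $\rho\cup\{y,u\}\notin M$, then
\begin{equation}\label{eq:grow}
y\prec t(y,u,y)\quad\text{or}\quad u\prec t(y,u,u).
\end{equation}
Put $y'=t(y,u,y)$ and $u'=t(y,u,u)$. For a facet $F$ of $M$, the sets $t(F,S,F)$ and $t(S,F,F)$ belong to $M$ and contain $F$, so they equal $F$. Hence $\F(y)\subseteq\F(y')$ and $\F(u)\subseteq\F(u')$. The face $t(\rho\cup\{y\},\rho\cup\{u\},S)$ of $M$ contains $\rho\cup\{y',u'\}$. If both inclusions were equalities, a facet containing this face would contain $\rho\cup\{y,u\}$. This proves \eqref{eq:grow}.

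\smallskip
\emph{A decision tree.}
We examine an unknown set $\sigma\subseteq S$ by asking, one element at a time, whether the element belongs to $\sigma$. Let $P$ be the set of elements that have received the answer yes, and $U$ the set not yet queried. Call $u\in U$ \emph{bad} if $P\cup\{u\}\notin M$. If there are bad elements, query one that is $\prec$-minimal among them. Otherwise query a $\prec$-minimal element of $U$. Ties are broken by a fixed rule. The run ends with \emph{success} as soon as a bad element receives the answer yes. If this never happens, it ends when $U$ is empty.

In an unsuccessful run we have $\sigma=P\in M\cup\{\emptyset\}$ at the end, so $\sigma$ does not generate $S$. We claim that a successful run ends with
\begin{equation}\label{eq:redundant}
U\cap\langle P\rangle\ne\emptyset.
\end{equation}
By \eqref{eq:dominate}, an element of $U$ below a bad element is bad. So the queried element is always $\prec$-minimal in $U$. It follows that when $a$ is queried, no $b\succ a$ has yet been queried.

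Let $u$ be the last query of a successful run. Since $\{u\}\in M$, there was an earlier yes. Let $y$ be the last element before $u$ to receive a yes, and write the final set $P$ as the disjoint union $\rho\cup\{y,u\}$. When $y$ was queried it was not bad, so no element was bad at that time. Thus $\rho\cup\{y\}$ and $\rho\cup\{u\}$ lie in $M$, and \eqref{eq:grow} applies. Both $y'$ and $u'$ lie in $\langle P\rangle$.

If $u\prec u'$, then $u'$ has not been queried, and \eqref{eq:redundant} holds. If $y\prec y'$, then $y'$ was not queried up to and including the query of $y$. After that query, $u$ was bad throughout, so only bad elements were queried. But $y'$ was not bad, by \eqref{eq:dominate}. Hence $y'\in U$, and again \eqref{eq:redundant} holds.

\smallskip
\emph{The matching.}
The sets $\sigma$ that produce a given successful run are those with $P\subseteq\sigma\subseteq P\cup U$. Fix $z\in U\cap\langle P\rangle$ for this run. Adding or removing $z$ does not change $\langle\sigma\rangle$, so it gives a perfect acyclic matching on the generating sets that produce the run. Order the runs lexicographically by their answers, with no before yes. The map from $\sigma$ to its run is order-preserving, and patchwork completes the proof.
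\end{proof}

\begin{prop}\label{prop:simplicial}
Let $K$ be a connected invariant simplicial complex. Then $K$ collapses onto every subcomplex that absorbs it, and $K$ is collapsible.
\end{prop}

\begin{proof}
We use induction on the number of faces of $K$. Let $L\ne K$ absorb $K$ by means of $t$. For the first assertion it suffices to find a strictly larger absorbing subcomplex $N$ with $N\searrow L$. Let $B$ be the vertex set of $L$. If $B$ contains all vertices of $K$, take $N=K$ and use Lemma \ref{lem:samevertices}. Otherwise put
\[N=\{\sigma\in K:\sigma\cup\{b\}\in K\text{ for some }b\in B\},\]
and call such a $b$ a witness for $\sigma$. The subcomplex $N$ contains the induced subcomplex $K[B]$. Since $K$ is connected, $N$ also has a vertex outside $B$.

Applying $\tau$ to witnesses shows that $N$ is invariant. If $\sigma_1,\sigma_2$ have witnesses $b_1,b_2$, and $a\in\sigma_3\in K$, then $t(b_1,b_2,a)\in B$ is a witness for $t(\sigma_1,\sigma_2,\sigma_3)$. The other two positions are treated in the same way, so $N$ absorbs $K$.

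Lemma \ref{lem:samevertices} gives $K[B]\searrow L$, and it remains to show $N\searrow K[B]$. Consider the order-preserving map $\sigma\mapsto\sigma\setminus B$ on $N\setminus K[B]$. The fiber over a set $\eta$ in its image is isomorphic to $L_\eta\cup\{\emptyset\}$, where
\[L_\eta=\{\beta\in K[B]:\eta\cup\beta\in K\}.\]
This complex is nonempty because $\eta\in N$. The star $\{\beta\in K:\eta\cup\beta\in K\}$ is connected, and is invariant by idempotence. Its intersection $L_\eta$ with $K[B]$ absorbs it, since $t$ takes a value in $B$ on any three vertices of $K$ of which two lie in $B$. By Lemma \ref{lem:absconnected}, $L_\eta$ is connected. It has fewer faces than $K$, so it is collapsible by induction. Thus each fiber has a perfect acyclic matching, and $N\searrow K[B]$.

For the second assertion we may assume that $K$ is not a simplex. By Lemma \ref{lem:exists} and the first assertion, $K$ collapses onto a proper absorbing subcomplex. That subcomplex is connected by Lemma \ref{lem:absconnected}, and hence collapsible by induction.
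\end{proof}

\subsection{Products of simplices}
We pass to general complexes by working in one coordinate at a time.

\begin{thm}\label{thm:collapse}
Every component of a complex invariant under a Taylor operation is collapsible. In particular, if $H$ has a Taylor polymorphism, then every component of $\Hom(G,H)$ is collapsible.
\end{thm}

\begin{proof}
By Lemma \ref{lem:component} we may assume that the complex $X$ is connected. A single product of simplices is collapsible. So by Lemmas \ref{lem:absconnected} and \ref{lem:exists} and induction, it suffices to prove that $X\searrow Y$ whenever $Y$ absorbs $X$. As before, given $Y\neq X$ we find a strictly larger absorbing subcomplex $N$ with $N\searrow Y$.

Since $X$ is connected, some cell of $X\setminus Y$ has a codimension one face in $Y$. The two cells differ in a single coordinate $v$. Write each cell as $(\gamma,\sigma)$, where $\sigma$ is its value at $v$ and $\gamma$ is its restriction to $V\setminus\{v\}$. Put
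\[N=\{(\gamma,\sigma)\in X:\ (\gamma,\{a\})\in Y\text{ and }(\gamma,\sigma\cup\{a\})\in X\text{ for some }a\in A\},\]
and call such an $a$ a witness. This subcomplex contains $Y$, and is strictly larger by the choice of $v$. Applying $\tau$ to witnesses shows that it is invariant. Suppose $\alpha_1,\alpha_2\in N$ have witnesses $a_1,a_2$, and let $\alpha_3\in X$ and $a_3\in\alpha_3(v)$. If $Y$ absorbs $X$ by means of $t$, then $t(a_1,a_2,a_3)$ is a witness for $t(\alpha_1,\alpha_2,\alpha_3)$. The other positions are similar, so $N$ absorbs $X$.

Fix $\gamma$ such that $N_\gamma=\{\sigma:(\gamma,\sigma)\in N\}$ is nonempty, and define $Y_\gamma$ likewise. Since $\gamma\subseteq\tau(\gamma,\dots,\gamma)$ and $\gamma\subseteq t(\gamma,\gamma,\gamma)$, these are invariant simplicial complexes and $Y_\gamma$ absorbs $N_\gamma$. If $a$ is a witness for $(\gamma,\sigma)$, then $\sigma\cup\{a\}\in N_\gamma$ and $\{a\}\in Y_\gamma$. Hence every component $K$ of $N_\gamma$ meets $Y_\gamma$. By Lemma \ref{lem:component}, $K$ is invariant, so $K\cap Y_\gamma$ absorbs $K$. Proposition \ref{prop:simplicial}, applied to each $K$, gives $N_\gamma\searrow Y_\gamma$. Patchwork along $(\gamma,\sigma)\mapsto\gamma$ now gives $N\searrow Y$.
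\end{proof}

\section{Foldings and reconfiguration}\label{sec:reconfiguration}

A sequence of collapses need not provide short paths, so we now use a more restrictive reduction. We will show that any two vertices of a component are linked by boundedly many images of subcomplexes that fold to a point.

\subsection{Foldings}
For a complex $X$ put $A_v(X)=\{f(v):f\in X^0\}$. A \emph{local map} $\varphi:X\to Y$ is a family of maps $\varphi_v:A_v(X)\to A_v(Y)$ that sends cells to cells. It sends an edge either to a vertex or to an edge in the same coordinate, so it does not increase the width of a path. An \emph{automorphism} is a local map $X\to X$ for which each $\varphi_v$ is a permutation. Its inverse is one of its powers, and so is local.

Two local maps $\varphi,\psi:X\to Y$ are \emph{adjacent} if $\varphi(\alpha)\cup\psi(\alpha)\in Y$ for all $\alpha\in X$. We write $\simeq$ for the equivalence relation generated by adjacency. It is compatible with composition.

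A \emph{local operation} on $X$ is a family of maps $\Phi_v:A_v(X)^k\to A_v(X)$ that sends $k$-tuples of cells of $X$ to cells of $X$. Fixing all arguments but the $i$th at vertices of $X$ gives a local map, called a \emph{section in position $i$}. Moving a fixed argument along an edge gives an adjacent section. Hence, if $X$ is connected, any two sections $\lambda,\lambda'$ in the same position satisfy $\lambda\simeq\lambda'$.

Suppose $a\neq b$ in $A_v(X)$ are such that, for every $\alpha\in X$ with $a\in\alpha(v)$, adding $b$ to $\alpha(v)$ gives a cell of $X$. The passage from $X$ to $\{\alpha\in X:a\notin\alpha(v)\}$ is then a \emph{folding}. We say that $X$ \emph{folds to} $Z$ if $Z$ is obtained by a possibly empty sequence of foldings. A complex is \emph{stiff} if it admits no folding. The next lemma adapts Stong's argument for finite spaces \cite{Sto}.

\begin{lemma}\label{lem:fold}
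Suppose $X$ folds to $Z$, and let $\iota:Z\to X$ be the inclusion.
\begin{enumerate}
\item We have $X\searrow Z$, and there is a local map $r:X\to Z$ with $r\iota=\id$ and $\iota r\simeq\id$. Each vertex $f$ is joined to $r(f)$ by a path of width at most $q-1$.
\item If $Z$ is stiff, $\varphi$ is an automorphism of $Z$, and $\psi:Z\to Z$ satisfies $\psi\simeq\varphi$, then $\psi=\varphi$.
\item If $Z$ is stiff and $\varphi$ is an automorphism of $X$, then $r\varphi\iota$ is an automorphism of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a single folding, match the cells with $a\in\alpha(v)$ by adding or removing $b$ at $v$. The retraction that replaces $a$ by $b$ at $v$ is adjacent to the identity, and moves each vertex along at most one edge, in coordinate $v$. At most $q-1$ foldings can occur in each coordinate.

(2) Suppose $\psi$ is adjacent to the identity. If $\psi_v(a)=b\ne a$, then the cells $\alpha\cup\psi(\alpha)$ show that $a$ and $b$ define a folding. So the identity is alone in its class. In general, apply this to $\varphi^{-1}\psi$.

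(3) We have $(r\varphi\iota)(r\varphi^{-1}\iota)\simeq\id$, and equality holds by (2).
\end{proof}

\begin{lemma}\label{lem:sections}
Let $X$ be connected, and let $\lambda,\mu$ be sections of a local operation $\Phi$ in positions $i\ne j$. Then there is a composition $e$ of copies of $\lambda$ and $\mu$ such that $e(X)$ is a subcomplex that folds to a point.
\end{lemma}

\begin{proof}
In the finite semigroup generated by $\lambda$ and $\mu$, choose $e$ minimizing $\sum_v|e_v(A_v(X))|$. Passing to a power, we may assume $e^2=e$. Then
\[Y=e(X)=\{\alpha\in X:\alpha(v)\subseteq e_v(A_v(X))\text{ for all }v\}\]
is a subcomplex, with $A_v(Y)=e_v(A_v(X))$. By minimality, $e\lambda e$ and $e\mu e$ have the same image as $e$ in each coordinate. Hence $e\lambda$ and $e\mu$ restrict to automorphisms of $Y$.

Fold $Y$ to a stiff complex $Z$, with retraction $r$. By Lemma \ref{lem:fold}(3), the maps $\lambda_0=re\lambda|_Z$ and $\mu_0=re\mu|_Z$ are automorphisms of $Z$. Every section $\lambda'$ of $\Phi$ in position $i$ satisfies $\lambda'\simeq\lambda$, so $re\lambda'|_Z=\lambda_0$ by Lemma \ref{lem:fold}(2). In the same way every section in position $j$ induces $\mu_0$.

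Given $y,z\in Z^0$, evaluate $re\Phi$ with $y$ in position $i$ and $z$ in all other positions. The result equals both $\lambda_0(y)$ and $\mu_0(z)$. Thus the injective map $\lambda_0$ is constant on $Z^0$, and $Z$ is a point.
\end{proof}

\subsection{Linear diameter}
To apply Lemma \ref{lem:sections} we need two sections whose compositions are never constant. They come from the minimal sets of Hobby and McKenzie \cite{HM}. We include the short argument. Sections of a polynomial are defined as above, by fixing all arguments but one.

\begin{lemma}\label{lem:minimal}
Let $(D,\tau)$ be a finite simple algebra, where $\tau$ is a Taylor operation. Then there are a set $U\subseteq D$ with $|U|\ge2$ and a polynomial with two sections, in different positions, that both permute $U$.
\end{lemma}

\begin{proof}
Choose a nonconstant unary polynomial $p$ whose image $U=p(D)$ is as small as possible. If a unary polynomial $s$ maps $U$ into $U$ and is not constant on $U$, then it permutes $U$, by minimality applied to $sp$.

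Call $x$ and $y$ equivalent if $s(x)=s(y)$ for all unary polynomials $s$ with $s(D)\subseteq U$. This relation is preserved by unary polynomials, so it is a congruence. It is not total, because of $p$, and so it is equality. Thus some such $s$ is nonconstant on $U$, and permutes $U$. A suitable power $\varepsilon$ of $s$ maps $D$ into $U$ and fixes $U$ pointwise.

The polynomial $\Phi=\varepsilon\circ\tau$ restricts to an idempotent operation on $U$ that satisfies the Taylor identities of $\tau$. If this restriction depended on only one argument, it would be a projection, which the identities forbid. Hence $\Phi$ has sections in two different positions, with fixed arguments in $U$, that are nonconstant on $U$. Both map $U$ into $U$, and therefore permute it.
\end{proof}

\begin{thm}\label{thm:diameter}
Let $X$ be a complex invariant under a Taylor operation on a set of size $q$. Any two vertices in the same component are joined by a path of width at most $q^{q^2}$. In particular, if a digraph $H$ on $q$ vertices has a Taylor polymorphism, then every component of $\Hom(G,H)$ has diameter at most $q^{q^2}|V(G)|$.
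\end{thm}

\begin{proof}
By Lemma \ref{lem:component} we may assume that $X$ is connected. Let $f,g\in X^0$, and let $B\subseteq X^0$ be the closure of $\{f,g\}$ under $\tau$. Every element of $B$ is $s(f,g)$ for an idempotent binary operation $s$ on $A$. Therefore
\[|B|\le q^{q^2-q},\]
regardless of the size of $V$. An expression for a polynomial of $(B,\tau)$ also defines a local operation on $X$, which extends that polynomial.

Call two elements of $B$ \emph{close} if they are joined in $X$ by a path of width at most $2(q-1)$. Local maps do not increase width, so unary polynomials of $B$ preserve closeness. The transitive closure of closeness is therefore a congruence of $B$. We claim that it is total.

If not, it is contained in a maximal proper congruence $\theta$, and $D=B/\theta$ is simple. Take the set $U$, the polynomial, and the two sections given by Lemma \ref{lem:minimal}. Choose representatives in $B$ for all constants involved. This gives a local operation on $X$ with sections $\lambda,\mu$ in different positions, which preserve $B$ and induce maps on $D$ that permute $U$.

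Let $e$ be given by Lemma \ref{lem:sections}. As a composition of $\lambda$ and $\mu$, it also preserves $B$ and induces a permutation of $U$. So $e(B)$ meets at least two $\theta$-classes. On the other hand $e(X)$ folds to a point, so any two elements of $e(B)$ are close by Lemma \ref{lem:fold}(1). This contradiction proves the claim.

Hence $f$ and $g$ are linked by a chain of fewer than $|B|$ close pairs. Concatenating the corresponding paths gives width at most $2(q-1)q^{q^2-q}\le q^{q^2}$.
\end{proof}

\begin{cor}\label{cor:algorithm}
Fix a digraph $H$ with a Taylor polymorphism. Given $G$ and homomorphisms $f,g:G\to H$, one can decide in polynomial time whether they lie in the same component of $\Hom(G,H)$, and if so find a path between them. The same holds for reconfiguration of solutions over any fixed finite set of relations on a finite domain that are preserved by a Taylor operation.
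\end{cor}

\begin{proof}
We use the theorem of Bulatov \cite{Bul} and Zhuk \cite{Zhu}: constraint satisfaction over a fixed finite set of relations on a finite domain, all preserved by a Taylor operation, is solvable in polynomial time. By idempotence we may include constraints that prescribe values, so a solution can also be found by fixing one variable at a time.

For digraphs let $X=\Hom(G,H)$. For a general instance with variable set $V$, let $X$ consist of the cells all of whose vertices are solutions; this complex is invariant. Put $\ell=q^{q^2}|V|$. By Theorem \ref{thm:diameter}, $f$ and $g$ are in the same component if and only if there are maps $f=f_0,f_1,\dots,f_\ell=g$ with $f_i\cup f_{i+1}\in X$ for all $i<\ell$.

This is an instance over the same relations in the unknowns $f_i(v)$. Indeed, for each $i$, an original constraint of arity $r$ gives at most $2^r$ constraints, by reading its entries from $f_i$ or $f_{i+1}$. The instance has polynomial size. Given a solution, we pass from $f_i$ to $f_{i+1}$ along edges of the cell $f_i\cup f_{i+1}$.
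\end{proof}

\subsection{Connected complexes}
Foldings also identify the targets for which there is never more than one component.

\begin{thm}\label{thm:connected}
For a digraph $H$ on $q$ vertices the following are equivalent.
\begin{enumerate}
\item $\Hom(G,H)$ is empty or collapsible for every $G$.
\item $\Hom(G,H)$ is empty or connected for every $G$.
\item The two projections lie in the same component of $\Hom(H\times H,H)$.
\end{enumerate}
In this case every nonempty $\Hom(G,H)$ folds to a point and has diameter at most $2(q-1)|V(G)|$.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. Assume (3), and let $p_0,\dots,p_m$ be an edge path from the first projection to the second. Fix a vertex $g$ of $X=\Hom(G,H)$ and put $\varphi^i_v(a)=p_i(a,g(v))$.

Let $\alpha\in X$, $(u,v)\in E(G)$, $a\in\alpha(u)$ and $b\in\alpha(v)$. Then $(a,g(u))\to(b,g(v))$ is an edge of $H\times H$. Since $p_i\cup p_{i+1}$ is a cell, it follows that $\varphi^i(\alpha)\cup\varphi^{i+1}(\alpha)\in X$. Thus the $\varphi^i$ are local maps, and $\id=\varphi^0\simeq\varphi^m$, which is constant. Fold $X$ to a stiff complex $Z$. By Lemma \ref{lem:fold}(2), the identity of $Z$ equals the constant map $r\varphi^m\iota$, so $Z$ is a point. Lemma \ref{lem:fold}(1) gives (1) and the diameter bound.
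\end{proof}

For a core $H$, Larose, Loten and Tardif \cite{LLT} proved that (3) holds exactly when $H$ has \emph{finite duality}. This means that there is a finite list of digraphs such that $G\to H$ if and only if no member of the list maps to $G$. So among cores, the collapsibility property of transitive tournaments is equivalent to finite duality.

\subsection{Sharpness}
Let $H$ be a bidirected path on $q$ vertices with a loop at every vertex; the minimum is a polymorphism of $H$. If every vertex of $G$ has a loop, then each recoloring moves along an edge of $H$. The constant maps to the two ends of $H$ are then at distance $(q-1)|V(G)|$. Hence the constant in Theorem \ref{thm:diameter} must grow with $q$.

To discuss the hypothesis, we allow precolored and hidden vertices, as Meyer does in \cite{Mey}. Given $G$, a partial map from $V(G)$ to $V(H)$, and $W\subseteq V(G)$, let $S$ be the set of restrictions to $W$ of homomorphisms extending the partial map. Let $X(S)$ consist of the cells whose vertices all lie in $S$. If $H$ has a Taylor polymorphism, then $X(S)$ is empty or invariant, so its components are collapsible and have diameter at most $q^{q^2}|W|$. Otherwise every finite homotopy type occurs in Meyer's version of this construction \cite{Mey}. The diameter bound fails too, by an adaptation of the long paths of \cite{GKMP}.

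\begin{prop}\label{prop:sharp}
If $H$ has no Taylor polymorphism, then for every $m\ge1$ there is such a set $S$ with $|W|=2m$ for which $X(S)$ is connected and has diameter at least $2^{m+1}-2$.
\end{prop}

\begin{proof}
By \cite{Tay,BJ} (see also \cite[Section 2.3]{BBBKZ}), there are a set $B\subseteq V(H)$ closed under all idempotent polymorphisms and a surjection $\pi:B\to\{0,1\}$ under which each of them induces a projection.

Let $R_1=\{00,01,11\}$. Given the path $R_m$ and an endpoint $z$ of it, put
\[R_{m+1}=(R_m\times\{00\})\cup\{(z,01)\}\cup(R_m\times\{11\}).\]
Then $R_m$ is an induced path of length $2^{m+1}-2$ in the cube $\{0,1\}^{2m}$, with an edge in every coordinate. Its preimage $S=\{s_1,\dots,s_k\}\subseteq B^{2m}$ is closed under idempotent polymorphisms.

Take $G=H^k$, precolor each $(a,\dots,a)$ by $a$, and let $W$ consist of the vertices $(s_1(j),\dots,s_k(j))$ for $1\le j\le2m$. These are distinct, since $R_m$ has an edge in every coordinate. The extensions of the precoloring are the idempotent $k$-ary polymorphisms, and their restrictions to $W$ form exactly $S$.

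The fibers of $S\to R_m$ are vertex sets of cells, and two fibers are joined by an edge exactly when they are consecutive along $R_m$. This gives connectivity and the diameter bound.
\end{proof}

\section{Locally transitive tournaments}\label{sec:tournaments}

The vertices of a locally transitive tournament $T$ on $n$ vertices can be labeled by $\Z/n$ so that the out-neighborhood of each $i$ is $\{i+1,\dots,i+d_i\}$, where $d_i$ is its outdegree \cite{Bro}. The in-neighborhood of $i$ is then a cyclic interval ending at $i-1$. We unroll this cyclic order. Covering arguments of this kind were used for undirected cycles and square-free targets in \cite{Wro,FIKNS,FKN,Mat}.

Let $\widetilde T$ be the infinite digraph on $\Z$ in which $i\to j$ when $i<j\le i+d_i$, with subscripts read modulo $n$. Reduction modulo $n$ is a homomorphism $p:\widetilde T\to T$. Each edge of $T$ has exactly one lift up to translation by $n\Z$.

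\begin{lemma}\label{lem:unroll}
The minimum is a polymorphism of $\widetilde T$. Two distinct vertices of $\widetilde T$ with a common in-neighbor or a common out-neighbor are joined by an edge.
\end{lemma}

\begin{proof}
If $i\to j$, $i'\to j'$ and $i\le i'$, then $i<\min(j,j')\le i+d_i$. This proves the first statement.

If $d_i\ge2$, then the in-neighborhood of $i+d_i$ in $T$ contains $i$, and hence $i+1$. So $d_{i+1}\ge d_i-1$, which also holds when $d_i\le1$. Thus $i+d_i$ is nondecreasing in $i$. Now let $a<b$. If $x\to a$ and $x\to b$, then $b\le x+d_x\le a+d_a$. If $a\to y$ and $b\to y$, then $b<y\le a+d_a$. In both cases $a\to b$.
\end{proof}

\begin{thm}\label{thm:tournament}
Let $G$ be a connected digraph and $T$ a locally transitive tournament. Every component $X$ of $\Hom(G,T)$ is collapsible or homotopy equivalent to a circle.
\end{thm}

\begin{proof}
If $G$ has no edges, then $X$ is a simplex. So assume that every vertex of $G$ lies on an edge. Choose $f\in X^0$ and $F_0:V(G)\to\Z$ with $pF_0=f$. For $(u,v)\in E(G)$ there is a unique $k_{uv}\in n\Z$ with $F_0(u)\to F_0(v)+k_{uv}$. Let $\widetilde X$ be the infinite complex of cells $\beta$, with values finite subsets of $\Z$, such that
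\[a\to b+k_{uv}\quad\text{for all }(u,v)\in E(G),\ a\in\beta(u),\ b\in\beta(v).\]
By Lemma \ref{lem:unroll}, $\widetilde X$ is closed under the minimum. The component $C$ of $F_0$ is the increasing union of the components of $F_0$ in the finite subcomplexes with values in $[-m,m]$, for large $m$. These are collapsible by Theorem \ref{thm:collapse}, so $C$ is contractible.

We check that $p:C\to X$ is a covering. By Lemma \ref{lem:unroll}, any two elements of a set $\beta(v)$ are joined by an edge. Since $T$ has no loops, $p$ maps each cell isomorphically onto a cell of $\Hom(G,T)$. It remains to show that, for a vertex $F$ of $\widetilde X$, each cell $\alpha$ containing $pF$ has a unique lift containing $F$.

Each $a\in\alpha(v)$ has exactly one lift $\tilde a$ that equals $F(v)$ or is joined to it by an edge. This proves uniqueness and gives a candidate for the lift. To verify the constraint at an edge $(u,v)$, translate coordinate $v$ so that $k_{uv}=0$. Let $a\in\alpha(u)$ and $b\in\alpha(v)$. The edge $pF(u)\to b$ lifts to an edge $F(u)\to b'$. Since $b'$ and $F(v)$ have a common in-neighbor, $b'=\tilde b$. The edge $a\to b$ lifts to an edge $a'\to\tilde b$. Since $a'$ and $F(u)$ have a common out-neighbor, $a'=\tilde a$. Thus $\tilde a\to\tilde b$, as required.

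Because $G$ is connected and edges lift uniquely up to translation, two vertices of $\widetilde X$ with the same image differ by a constant in $n\Z$. Hence $X=C/\Gamma$, where $\Gamma\le n\Z$ is the group of translations preserving $C$. If $\Gamma$ is trivial, then $X\cong C$ is finite, and is collapsible by Theorem \ref{thm:collapse}. Otherwise $X$ has fundamental group $\Z$ and a contractible universal cover, so it is homotopy equivalent to a circle.
\end{proof}

\section{Further thoughts}\label{sec:further}

\subsection{The constant in the diameter bound}
The best constant in Theorem \ref{thm:diameter} lies between $q-1$ and $q^{q^2}$. Nearly all of the upper bound comes from the size of the algebra generated by two homomorphisms. We do not know whether a bound polynomial in $q$ holds.

\subsection{Other targets}
Proposition \ref{prop:sharp} uses hidden vertices, so it does not classify the digraphs $H$ for which the complexes $\Hom(G,H)$ themselves have collapsible components or linear diameter. We do not know such a classification even for tournaments. One can also ask which tournaments, besides the locally transitive ones, give only aspherical components.

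\subsection{Other directions}
\begin{itemize}
\item \emph{Direct algorithms.} Corollary \ref{cor:algorithm} relies on the Bulatov--Zhuk theorem, although the diameter bound is elementary. Can short paths be found without it?
\item \emph{Nonevasiveness.} Lemma \ref{lem:samevertices} uses a separate decision tree for each closed face. Is every connected simplicial complex invariant under a Taylor operation nonevasive?
\end{itemize}

\end{document}
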